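\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\p}{\mathbf{p}}

\title{A short proof that Liouville quantum gravity\\ has spectral dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rhodes and Vargas on the spectral dimension of $2d$-Liouville quantum gravity: almost surely, at every point $x$ of the plane, the Laplace transform of $t^\alpha\p_t(x,x)$ is finite for $\alpha>0$ and infinite for $\alpha=0$. Starting from their Brownian bridge representation, we reduce the theorem to one application of dominated convergence. A single estimate gives both continuity and the short time bound. Long times are handled by a telescoping inequality that does not involve the law of the free field.
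\end{abstract}

{\footnotesize\noindent{\bf Key words or phrases:} Liouville quantum gravity, Liouville heat kernel, spectral dimension, Brownian bridge, additive functional.}

\tableofcontents

\section{Introduction}

Two dimensional quantum gravity, in the formulation going back to Polyakov \cite{Pol}, describes a random surface through the formal metric $e^{\gamma X(z)}dz^2$, where $X$ is a free field and $\gamma\in[0,2[$. Although $X$ is only a distribution, this metric has a volume form $M$ \cite{Kah}, a Brownian motion \cite{GRV,Ber} and a heat kernel $\p_t(x,y)$ \cite{GRV-FD}. One may therefore ask for its spectral dimension, informally the number $d_S$ such that
$$\p_t(x,x)\approx t^{-d_S/2}\quad\text{for small }t.$$
Ambj\o rn et al.\ \cite{amb} predicted the value $d_S=2$ for all $\gamma$. Rhodes and Vargas \cite[Theorem 3.6]{RV} proved it in integrated form: almost surely, for all $x\in\R^2$, $\alpha\geq0$ and $\lambda>0$,
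\begin{equation}\label{eq:goal}
\int_0^\infty e^{-\lambda t}t^\alpha\,\p_t(x,x)\,dt<\infty\quad\Longleftrightarrow\quad\alpha>0.
\end{equation}
The integral is understood as the limit, when $y\to x$, of a Brownian bridge representation of the same integral of $\p_t(x,y)$. The existence of this limit is part of their theorem.

In \cite{RV}, continuity in $y$ comes from a coupling of Brownian paths, and short bridges are controlled through the modulus of continuity of $M$. Long bridges require the most work: the path is cut at stopping times, the pieces are decorrelated by Kahane's convexity inequalities, and a further coupling makes the estimate locally uniform. Maillard, Rhodes, Vargas and Zeitouni \cite{MRVZ} observed that on the torus this last part can be replaced by compactness. In the plane, Andres and Kajino \cite[Remark 1.5]{AK} obtained a second proof of \eqref{eq:goal}. It rests on their theorems that the heat kernel is continuous and satisfies a sub-Gaussian upper bound, together with a capacity argument for $\alpha=0$. They also proved $\ln\p_t(x,x)/\ln(1/t)\to1$ for $M$-almost every $x$, a different statement that we do not address. Finer results on the heat trace of bounded domains can be found in \cite{BW,BK}.

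The proof below works in the whole plane and uses no coupling, stopping time, Gaussian comparison or Dirichlet form. Its main point concerns long bridges. Kill Brownian motion at a rate given by the Liouville clock. If it is alive near $y$ at time $t$, it has a definite chance of being killed before time $t+3$. Since it is killed at most once, its density at $y$ is integrable at large times. The rest follows from trimming a time $s$ off both ends of a bridge of length $t$: letting $s\to0$ gives continuity in $y$, and taking $s=t/2$ gives the short time bound. The cases $\alpha=0$ and $\alpha>0$ are treated together.

The bridge representation, and the use of time reversal to treat the two ends of a bridge alike, are taken from \cite{RV}. Trimming is a classical way to prove continuity of Feynman--Kac kernels with Kato class potentials (see \cite{Szn,BHL}). That killing makes a recurrent process transient is a basic idea of recurrent potential theory (see \cite{Nev}), and the Gaussian inequality \eqref{eq:harnack} by which we make it quantitative is an elementary case of the parabolic Harnack inequality \cite{LY}. Our contribution is to combine these ideas so that they replace the long time analysis of \cite{RV} and the heat kernel estimates of \cite{AK}.

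\section{$2d$-Liouville quantum gravity}

\subsection{Reminder about Liouville Brownian motion}

Fix $\gamma\in[0,2[$ and $m>0$. Let $X$ be the massive free field on $\R^2$, with covariance $\int_0^\infty e^{-\frac{m^2u}{2}-\frac{|x-y|^2}{2u}}\frac{du}{2u}$, and let $(X_n)_n$ be its continuous cutoff approximations from \cite{GRV}. We write $\E^X$ for the average over the field. Under $\Pb^x$, the process $B$ is a planar Brownian motion started at $x$, with transition density $p_t(x,y)=\frac1{2\pi t}e^{-|x-y|^2/2t}$. Set
$$M(dz)=\lim_{n\to\infty}e^{\gamma X_n(z)-\frac{\gamma^2}2\E^X[X_n^2]}\,dz,\qquad F^n_t=\int_0^te^{\gamma X_n(B_r)-\frac{\gamma^2}2\E^X[X_n^2]}\,dr.$$
We rely on the following three facts from the construction of the model.

\medskip\noindent{\bf (A)} (\cite{Kah}, \cite[Section 2.2]{GRV}.) $M$ is a stationary random Radon measure, almost surely of full support. For $1<q<4/\gamma^2$ and $r\in\,]0,1]$,
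$$\E^X\big[M([0,r]^2)^q\big]\leq C_q\,r^{\zeta(q)},\qquad \zeta(q)=2+(q-1)\big(2-\tfrac{\gamma^2}2q\big)>2.$$

\noindent{\bf (B)} (\cite[Theorem 2.7]{GRV}, \cite[Propositions 2.4 and 2.5]{AK}.) Almost surely in $X$, there is a continuous additive functional $F$ of $B$ with the following properties for every $x\in\R^2$. Under $\Pb^x$, $F$ is almost surely an increasing bijection of $\R_+$, and $F^n\to F$ locally uniformly in probability. For all $t>0$ and all Borel $f\geq0$, the Revuz formula holds:
\begin{equation}\label{eq:revuz}
\E^x\Big[\int_0^tf(B_s)\,dF_s\Big]=\int_0^t\int_{\R^2}p_s(x,z)f(z)\,M(dz)\,ds.
\end{equation}

\noindent{\bf (C)} (\cite{GRV-FD}.) Almost surely in $X$, the Liouville Brownian motion $\LB_t=B_{F^{-1}(t)}$ has a measurable heat kernel: $\Pb^x(\LB_t\in dy)=\p_t(x,y)M(dy)$ for all $x$ and $t>0$.

\medskip
The law of the field will be used only once more, in the next lemma. Its proof is given at the end of the paper.

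\begin{lemma}\label{lem:clock}
There is $\xi>0$ such that, almost surely in $X$, for every closed ball $K$ there is $C<\infty$ with
$$\E^y[F_t]\leq Ct^\xi\qquad\text{for all }y\in K,\ t\in[0,1].$$
\end{lemma}

From now on we fix a realization of $X$ for which $M$ is a Radon measure of full support and (B), (C) and Lemma \ref{lem:clock} hold. No further null set will be removed.

\subsection{Brownian bridge decomposition}

Let $\Pb^{x,y,t}$ be the law of the Brownian bridge from $x$ to $y$ in time $t$. Time reversal maps it to $\Pb^{y,x,t}$. By the Markov property, if $s<t$ and $H\geq0$ depends only on the path up to time $s$, then
\begin{equation}\label{eq:bridge}
p_t(x,y)\,\E^{x,y,t}[H]=\E^x\big[H\,p_{t-s}(B_s,y)\big].
\end{equation}
By \eqref{eq:bridge} and (B), $F^n\to F$ in $\Pb^{x,y,t}$-probability, uniformly on $[0,s]$ for each $s<t$. Time reversal turns $F^n_t-F^n_{t-s}$ into $F^n_s$, so the increments of $F^n$ on $[t/2,t]$ converge uniformly in probability as well. Thus $F^n$ converges in probability in $C([0,t])$. We keep the name $F$ for the limit, which is the functional $F(x,y,t,\cdot)$ of \cite{RV}. By construction, for $s\leq t$,
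\begin{equation}\label{eq:reversal}
F_t-F_{t-s}\ \text{ under }\Pb^{x,y,t}\quad\text{has the law of}\quad F_s\ \text{ under }\Pb^{y,x,t}.
\end{equation}

Call $G:\R_+\to\R_+$ \emph{admissible} if there are $a\in\,]0,1]$ and $L,\mu>0$ such that
$$|G(u)-G(u')|\leq L|u-u'|^a,\qquad G(u)\leq Le^{-\mu u}\qquad(u,u'\geq0).$$
For $\alpha\geq0$ and $\lambda>0$, the function $u^\alpha e^{-\lambda u}$ is admissible: take $\mu=\lambda/2$, with $a=\alpha$ if $0<\alpha<1$ and $a=1$ otherwise. For admissible $G$, define
$$k_t(x,y)=p_t(x,y)\,\E^{x,y,t}[G(F_t)],\qquad I_G(x,y)=\int_0^\infty k_t(x,y)\,dt.$$
The function $k$ is Borel in $(t,x,y)$, being the pointwise limit of the continuous functions obtained with $F^n$ in place of $F$. The link with the heat kernel is the following identity from \cite[Theorem 3.4]{RV}, which we prove for completeness.

\begin{theorem}\label{th:decomposition}
Let $G$ be admissible and $x\in\R^2$. For $M$-almost every $y$,
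\begin{equation}\label{eq:decomposition}
\int_0^\infty G(t)\,\p_t(x,y)\,dt=I_G(x,y).
\end{equation}
\end{theorem}

\noindent{\it Proof.} Let $A$ be a bounded Borel set and $0\leq b<c$. The Markov property at time $b$ and \eqref{eq:revuz}, followed by \eqref{eq:bridge}, give
\begin{align*}
\E^x\Big[G(F_b)\int_b^c\ind_A(B_t)\,dF_t\Big]&=\int_b^c\int_A\E^x\big[G(F_b)\,p_{t-b}(B_b,y)\big]\,M(dy)\,dt\\
&=\int_b^c\int_Ap_t(x,y)\,\E^{x,y,t}[G(F_b)]\,M(dy)\,dt.
\end{align*}
Let $t_n$ be the largest multiple of $1/n$ strictly below $t$. Summing over intervals of length $1/n$, we obtain for every integer $T\geq1$
$$\E^x\Big[\int_0^TG(F_{t_n})\ind_A(B_t)\,dF_t\Big]=\int_0^T\int_Ap_t(x,y)\,\E^{x,y,t}[G(F_{t_n})]\,M(dy)\,dt.$$
With $1$ in place of $G$, both sides are at most $\E^x[F_1]+TM(A)<\infty$. We may thus let $n\to\infty$ by dominated convergence, and then $T\to\infty$ by monotone convergence. The right side tends to $\int_AI_G(x,y)M(dy)$. After the substitution $u=F_t$, the limit of the left side is
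$$\int_0^\infty G(u)\,\Pb^x(\LB_u\in A)\,du=\int_A\int_0^\infty G(u)\,\p_u(x,y)\,du\,M(dy).$$
As $A$ is arbitrary, \eqref{eq:decomposition} follows.\qed

\subsection{Spectral dimension}

The second assertion of the next theorem is \cite[Theorem 3.6]{RV}.

\begin{theorem}\label{th:main}
Let $\gamma\in[0,2[$. Almost surely in $X$, the following holds for all $x\in\R^2$.
\begin{enumerate}
\item For every admissible $G$, there is a continuous function $R_G(x,\cdot):\R^2\to\R$ such that, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:main}
I_G(x,y)=G(0)\int_0^1p_t(x,y)\,dt+R_G(x,y)\qquad\text{for all }y\in\R^2.
\end{equation}
\item For all $\alpha\geq0$ and $\lambda>0$, with $G(u)=u^\alpha e^{-\lambda u}$, the limit
$$\int_0^\infty e^{-\lambda t}t^\alpha\,\p_t(x,x)\,dt:=\lim_{y\to x}I_G(x,y)$$
exists in $[0,\infty]$ and equals $I_G(x,x)$. It is finite if $\alpha>0$ and infinite if $\alpha=0$.
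\end{enumerate}
In this sense the spectral dimension equals $2$ at every point.
\end{theorem}

\begin{remark}
The notation in item 2 is that of \cite{RV}. It agrees with the literal integral of the continuous version of $\p$ constructed later in \cite[Theorem 1.1]{AK}, a result we use nowhere else. Indeed, let $\chi_j$ be nonnegative Lipschitz functions with compact support in $]0,\infty[$ that increase to $1$ there. For $G\chi_j$, both sides of \eqref{eq:decomposition} are continuous in $y$, the right one by item 1. Since $M$ has full support, they agree at $y=x$. Now let $j\to\infty$ by monotone convergence, using that $F_t>0$ almost surely under $\Pb^{x,x,t}$.
\end{remark}

\noindent{\it Proof of Theorem \ref{th:main}.} Fix an admissible $G$ and a closed ball $K$ centered at $x$. Constants $C$ may depend on $X$, $G$ and $K$, but not on $s$, $t$ or $y\in K$. We need two estimates, proved just afterwards.

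\begin{lemma}\label{lem:trim}
For $y\in K$, $t>0$ and $0<s\leq\min(1,t/2)$,
$$\Big|k_t(x,y)-\E^x\big[G(F_{t-s}-F_s)\,p_s(B_{t-s},y)\big]\Big|\leq\frac{Cs^{a\xi}}{t}.$$
\end{lemma}

\begin{lemma}\label{lem:long}
Let $v(t)=\E^x[e^{-\mu F_t}]$. For $y\in K$ and $t\geq0$,
$$0\leq k_{t+1}(x,y)\leq C\big(v(t)-v(t+3)\big).$$
\end{lemma}

\noindent\emph{Step one: continuity.} The expectation in Lemma \ref{lem:trim} is continuous in $y$ by bounded convergence. Letting $s\to0$, we see that for each $t>0$ the function $k_t(x,\cdot)$ is a uniform limit on $K$ of continuous functions. It is therefore continuous on $K$.

\medskip\noindent\emph{Step two: domination.} For $s=t/2$, the same expectation equals $G(0)p_t(x,y)$. Hence
$$|k_t(x,y)-G(0)p_t(x,y)|\leq Ct^{a\xi-1}\qquad(0<t\leq1),$$
and this bound is integrable. So is the bound of Lemma \ref{lem:long}, because $0\leq v\leq1$ and, for every $T$,
$$\int_0^T\big(v(t)-v(t+3)\big)\,dt=\int_0^3v(t)\,dt-\int_T^{T+3}v(t)\,dt\leq3.$$
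By dominated convergence,
$$R_G(x,y):=\int_0^\infty\big(k_t(x,y)-G(0)\,p_t(x,y)\ind_{\{t\leq1\}}\big)\,dt$$
is finite and continuous in $y\in K$. The radius of $K$ is arbitrary, so item 1 is proved.

For item 2, apply \eqref{eq:main} to $G(u)=u^\alpha e^{-\lambda u}$. If $\alpha>0$, then $G(0)=0$ and $I_G(x,\cdot)$ is finite and continuous. If $\alpha=0$, then $G(0)=1$, and $\int_0^1p_t(x,y)\,dt$ increases to $\int_0^1\frac{dt}{2\pi t}=\infty$ as $|y-x|\downarrow0$.\qed

\medskip
It remains to prove the three lemmas.

\medskip\noindent{\it Proof of Lemma \ref{lem:trim}.} By \eqref{eq:bridge}, the expectation is $p_t(x,y)\E^{x,y,t}[G(F_{t-s}-F_s)]$. Since $G$ is H\"older continuous and $u\mapsto u^a$ is subadditive, the quantity to be estimated is at most
\begin{align*}
L\,p_t(x,y)\,\E^{x,y,t}\big[F_s^a+(F_t-F_{t-s})^a\big]&=L\,\E^x\big[F_s^a\,p_{t-s}(B_s,y)\big]+L\,\E^y\big[F_s^a\,p_{t-s}(B_s,x)\big]\\
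&\leq\frac L{\pi t}\big(\E^x[F_s]^a+\E^y[F_s]^a\big).
\end{align*}
The equality uses \eqref{eq:reversal} and \eqref{eq:bridge}. The inequality uses $p_{t-s}\leq\frac1{\pi t}$ and Jensen's inequality. Lemma \ref{lem:clock} concludes.\qed

\medskip\noindent{\it Proof of Lemma \ref{lem:long}.} Put
$$\phi(w)=\E^w\big[1-e^{-\mu F_1}\big],\qquad h(y)=\int_{\R^2}p_1(y,w)\phi(w)\,dw.$$
As $F$ is strictly increasing, $0<\phi\leq1$. So $h$ is continuous and positive, and $\min_Kh>0$. From $|z-w|^2\leq2|z-y|^2+2|y-w|^2$ we get
\begin{equation}\label{eq:harnack}
p_1(z,y)\,p_1(y,w)\leq p_2(z,w)\qquad(z,y,w\in\R^2).
\end{equation}
Integrating against $\phi(w)\,dw$ gives $p_1(z,y)h(y)\leq\E^z[\phi(B_2)]$. We take $z=B_t$ and apply the Markov property at times $t$ and $t+2$:
\begin{align}
h(y)\,\E^x\big[e^{-\mu F_t}p_1(B_t,y)\big]&\leq\E^x\big[e^{-\mu F_t}\phi(B_{t+2})\big]\nonumber\\
&=\E^x\big[e^{-\mu F_t}\big(1-e^{-\mu(F_{t+3}-F_{t+2})}\big)\big]\nonumber\\
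&\leq\E^x\big[e^{-\mu F_t}\big(1-e^{-\mu(F_{t+3}-F_t)}\big)\big]=v(t)-v(t+3).\label{eq:telescope}
\end{align}
Finally $G(F_{t+1})\leq Le^{-\mu F_t}$, so \eqref{eq:bridge} gives $k_{t+1}(x,y)\leq L\,\E^x[e^{-\mu F_t}p_1(B_t,y)]$. The lemma holds with $C=L/\min_Kh$.\qed

\medskip\noindent{\it Proof of Lemma \ref{lem:clock}.} We bound a maximum over small squares by an $\ell^q$ sum, as in \cite[Theorem 2.2]{GRV}. It suffices to treat a fixed ball $K$, since countably many balls exhaust the plane. Choose $q\in\,]1,4/\gamma^2[$ and let $\xi=(\zeta(q)-2)/(4q)>0$.

For $s\in\,]0,1]$, tile the plane by the squares $Q_j=\sqrt s\,(j+[0,1[^2)$, $j\in\Z^2$. Let $J$ index those that meet $K$, so that $|J|\leq C/s$. If $y\in Q_j$ and $z\in Q_{j+i}$, then $|i|^2\leq2|y-z|^2/s+4$, whence $p_s(y,z)\leq s^{-1}e^{-|i|^2/4}$. Therefore, for all $y\in K$,
$$\int_{\R^2}p_s(y,z)\,M(dz)\leq Z_s:=\frac1s\sum_{i\in\Z^2}e^{-|i|^2/4}\Big(\sum_{j\in J}M(Q_{j+i})^q\Big)^{1/q}.$$
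Jensen's inequality, stationarity and the moment bound in (A) yield, with deterministic constants,
$$\E^X[Z_s]\leq\frac Cs\big(s^{-1}s^{\zeta(q)/2}\big)^{1/q}=Cs^{2\xi-1}.$$
Hence $W=\int_0^1s^{-\xi}Z_s\,ds$ has finite mean and is almost surely finite. By \eqref{eq:revuz}, for all $y\in K$ and $t\leq1$, we have $\E^y[F_t]\leq\int_0^tZ_s\,ds\leq Wt^\xi$.\qed

\begin{remark}
The same proof shows that $R_G$ is jointly continuous in $(x,y)$, in line with \cite[Remark 3.5]{RV}. Let $x$ also vary in $K$; the constants in Lemmas \ref{lem:trim} and \ref{lem:long} are unaffected. The expectation in Lemma \ref{lem:trim} equals $\int p_s(x,z)\,\E^z[G(F_{t-2s})p_s(B_{t-2s},y)]\,dz$, which is jointly continuous. For $t\in[1,2]$ we have $k_t\leq L$. For later times, write $v_z(t)=\E^z[e^{-\mu F_t}]$. The Markov property at time $1$ and \eqref{eq:telescope}, which is valid from any starting point $z$, give
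$$k_{t+2}(x,y)\leq C\int_{\R^2}\sup_{x'\in K}p_1(x',z)\,\big(v_z(t)-v_z(t+3)\big)\,dz.$$
The right side does not depend on $(x,y)\in K^2$ and is integrable over $t\geq0$.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{amb} Ambj\o rn J., Boulatov D., Nielsen J.L., Rolf J., Watabiki Y.: The spectral dimension of 2D quantum gravity, \emph{JHEP} 02 (1998), 010.

\bibitem{AK} Andres S., Kajino N.: Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions, \emph{Probab. Theory Related Fields} 166 (2016), 713--752; arXiv:1407.3240.

\bibitem{Ber} Berestycki N.: Diffusion in planar Liouville quantum gravity, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 947--964.

\bibitem{BK} Berestycki N., Klein J.: Spectral expansion of LQG heat trace and KPZ scaling, arXiv:2606.26958.

\bibitem{BW} Berestycki N., Wong M.D.: Weyl's law in Liouville quantum gravity, arXiv:2307.05407.

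\bibitem{BHL} Broderix K., Hundertmark D., Leschke H.: Continuity properties of Schr\"odinger semigroups with magnetic fields, \emph{Rev. Math. Phys.} 12 (2000), 181--225.

\bibitem{GRV} Garban C., Rhodes R., Vargas V.: Liouville Brownian motion, \emph{Ann. Probab.} 44 (2016), 3076--3110.

\bibitem{GRV-FD} Garban C., Rhodes R., Vargas V.: On the heat kernel and the Dirichlet form of Liouville Brownian motion, \emph{Electron. J. Probab.} 19 (2014), no. 96.

\bibitem{Kah} Kahane J.-P.: Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

\bibitem{LY} Li P., Yau S.-T.: On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{MRVZ} Maillard P., Rhodes R., Vargas V., Zeitouni O.: Liouville heat kernel: regularity and bounds, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1281--1320.

\bibitem{Nev} Neveu J.: Potentiel markovien r\'ecurrent des cha\^ines de Harris, \emph{Ann. Inst. Fourier} 22 (1972), no. 2, 85--130.

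\bibitem{Pol} Polyakov A.M.: Quantum geometry of bosonic strings, \emph{Phys. Lett. B} 103 (1981), 207--210.

\bibitem{RV} Rhodes R., Vargas V.: Spectral dimension of Liouville quantum gravity, \emph{Ann. Henri Poincar\'e} 15 (2014), 2281--2298; arXiv:1305.0154.

\bibitem{Szn} Sznitman A.-S.: \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.

\end{thebibliography}

\end{document}
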